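\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\fr}{\mathfrak}
\newcommand{\nt}{\nabla^{\mathbb T}}
\newcommand{\grad}{\operatorname{grad}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dof}{Definition}
\begin{document}

\begin{center}
{\LARGE Conformal curvature destroys half of the odd Killing vector fields in Riemannian supergeometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alekseevsky, Cort\'es, Devchand and Semmelmann attached to a pseudo Riemannian spin manifold $M_0$ a supermanifold $M$ with a $G$-structure. They showed that the odd vector field $X_s$ of a spinor field $s$ preserves this structure exactly when $s$ is a twistor spinor. We define the structure in every signature and find all its infinitesimal automorphisms: they form the semidirect sum of the Killing vector fields of $M_0$ and the twistor spinors. We then find the optimal bound for the dimension $q$ of the odd part. Let $\dim M=m|n$ with $m\ge3$, so that $q\le 2n$. If $M_0$ is not conformally flat, then $q\le n$, and $q\le n/2$ for definite and Lorentzian metrics. The earlier general bound was $3n/2$. On simply connected manifolds the only values of $q$ above $3n/4$ are $7n/8$, $n$ and $2n$, and we give the local form of the metrics which realize them.
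\end{abstract}

\section{Introduction to spinor supergeometry and tractors}

This section sets up the notions needed for Theorems 1, 2 and 3. For supermanifolds and $G$-structures we follow \cite{ACDS}, whose main theorem we extend. For tractors and twistor spinors see \cite{BEG}, \cite{B-J} and \cite{BFGK}.

\bigskip\noindent
1.1 {\bf The supermanifold.} Let $(M_0,g_0)$ be a connected pseudo Riemannian manifold of signature $(k,l)$, with a spin structure for the connected group $Spin_0(k,l)$. Put $m=k+l$, $\nu=\min(k,l)$ and $V_0=\R^{k,l}$. Let $V_1\neq0$ be any real module of finite dimension $n$ over the Clifford algebra of $V_0$, where $v\cdot v=-\langle v,v\rangle$. The real and the complex spinor module are examples; dimensions are counted over $\R$. We denote the associated bundle by $S$ and the Levi-Civita connection by $\nabla$.

Bivectors are identified with skew endomorphisms by $(a\wedge b)v=\langle a,v\rangle b-\langle b,v\rangle a$. They act on a Clifford module by $\sigma(a\wedge b)=\frac14(ab-ba)$, and
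\[ [\sigma(\beta),v\,\cdot\,]=(\beta v)\cdot\;. \]
We extend $\sigma$ to $\fr{co}(k,l)$ by $\sigma(\mathrm{id})=\frac12$. The Lie derivative of spinor fields along a conformal vector field $\xi$ is $\mathcal L_\xi=\nabla_\xi-\sigma(\nabla\xi)$, cf.\ \cite{Ko}.

\begin{dof}
A section $s$ of $S$ is a {\bf twistor spinor} if $\nabla_Zs=Z\cdot\tilde s$ for some section $\tilde s$ and all $Z$. If $\tilde s=\lambda s$ with $\lambda\in\R$, it is a {\bf Killing spinor} with Killing number $\lambda$.
\end{dof}

Let $\A$ be the sheaf of sections of $\wedge S^*$. Then $M=(M_0,\A)$ is a supermanifold of dimension $m|n$. Contraction with a spinor field $s$ is an odd vector field $X_s$ on $M$. An operator $Q=\nabla_Z+B$, with $B\in\Gamma(\mathrm{End}\,S)$, induces a derivation of $\wedge S^*$, that is, an even vector field $\hat Q$. If $(s_\alpha)$ and $(\theta^\alpha)$ are dual local frames of $S$ and $S^*$, then
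\begin{equation}\label{brackets}
[X_s,X_t]=0,\quad [\hat Q,X_s]=X_{Qs},\quad [\hat Q,\hat Q']=\widehat{[Q,Q']},\quad \hat B=-\sum_\alpha\theta^\alpha X_{Bs_\alpha}.
\end{equation}

\bigskip\noindent
1.2 {\bf The G-structure.} For $t\in V_1$ define $C_t:V_0\to V_1$ by $C_tv=v\cdot t$. The matrices
\[ \begin{pmatrix}A&0\\ C_t&\sigma(A)\end{pmatrix},\qquad A\in\fr{so}(k,l),\quad t\in V_1, \]
form a super Lie algebra $\fr g\subset\fr{gl}(V_0+V_1)$. Allowing $A\in\fr{co}(k,l)$ gives a larger one, $\fr g^c$. A local section of the spin structure provides frames $(e_i)$ of $TM_0$ and $(s_\alpha)$ of $S$, and hence a frame field $(\hat\nabla_{e_i},X_{s_\alpha})$ on $M$. These frame fields generate a $G$-structure and a $G^c$-structure, where $G=\exp\fr g$ and $G^c=\exp\fr g^c$.

\begin{dof}
A {\bf Killing vector field} on $M$ is an infinitesimal automorphism of the $G$-structure. A {\bf conformal vector field} on $M$ is an infinitesimal automorphism of the $G^c$-structure.
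\end{dof}

Since $\fr g\otimes\A$ is stable under conjugation by $G(\A)$ and contains the logarithmic derivatives of its elements, it is enough to test one frame field near each point. Thus $X$ is a Killing vector field iff locally there are $A\in\fr{so}(k,l)\otimes\A$ and $t^\alpha\in\A$ with
\begin{align}
[X,\hat\nabla_{e_i}]&=\sum_j\hat\nabla_{e_j}A^j_i+\sum_\alpha X_{e_i\cdot s_\alpha}t^\alpha,\label{K1}\\
[X,X_{s_\alpha}]&=\sum_\beta X_{s_\beta}\,\sigma(A)^\beta_\alpha.\label{K2}
\end{align}
For conformal vector fields $\fr{so}$ is replaced by $\fr{co}$. The homogeneous components of a solution $X$ are again solutions.

\medskip\noindent
{\bf Remark:} In \cite{ACDS} the manifold $M_0$ is simply connected, and $S$ carries a parallel non-degenerate ``suitable'' bilinear form $g_1$. Such a form does not exist in four classes of signatures modulo 8. When it exists, it identifies $S$ with $S^*$. The odd matrices of \cite{ACDS} are defined through the map $\pi$ with $g_0(\pi(t\vee s),v)=g_1(v\cdot t,s)$, so this identification turns them into the $C_t$. Our Killing vector fields are then those of \cite{ACDS}.

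\bigskip\noindent
1.3 {\bf Tractors.} Let $m\ge3$. We write $W$ and $C$ for the Weyl and Cotton tensors, and $P=\frac1{m-2}\big(Ric-\frac{scal}{2(m-1)}g_0\big)$ for the Schouten tensor. The {\bf tractor bundle} $\T=\R e_++TM_0+\R e_-$ carries the metric extending $g_0$ for which $e_\pm$ are null, orthogonal to $TM_0$, and $\langle e_+,e_-\rangle=1$. It has the metric connection $\nt_Z=\nabla_Z+e_-\wedge Z+e_+\wedge P(Z)$. Explicitly,
\begin{equation}\label{tractor}
\begin{gathered}
\nt_Ze_+=Z,\qquad \nt_Ze_-=P(Z),\\
\nt_ZY=\nabla_ZY-g_0(Z,Y)e_--P(Z,Y)e_+.
\end{gathered}
\end{equation}
The bundle $\Sb=S+S$ is a Clifford module over $\T$ by
\[ Z\cdot(s,u)=(Z\cdot s,-Z\cdot u),\quad e_+\cdot(s,u)=(0,-s),\quad e_-\cdot(s,u)=(2u,0). \]
The induced connection on $\Sb$ is
\begin{equation}\label{spintractor}
\nt_Z(s,u)=\big(\nabla_Zs-Z\cdot u,\ \nabla_Zu-\tfrac12P(Z)\cdot s\big).
\end{equation}
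We use three standard facts, see \cite{BEG}, \cite{B-J} and \cite[Sect.\ 2]{L1}.
\begin{enumerate}
\item[T1)] The map $s\mapsto(s,\tilde s)$ identifies the twistor spinors with the parallel sections of $\Sb$.
\item[T2)] The curvature of $\nt$ is $\Omega(Y,Z)=W(Y,Z)+e_+\wedge C(Y,Z)$. It vanishes iff $g_0$ is conformally flat. For $m=3$ we have $W=0$. For $m\ge4$, $C$ vanishes on every open set on which $W$ vanishes.
\item[T3)] Replacing $g_0$ by $f^{-2}g_0$ changes $\T$ by an isomorphism preserving metric and connection, under which the new $e_+$ corresponds to $f^{-1}e_+$.
\end{enumerate}
Let $\fr h\subset\fr{so}(\T)$ be the bundle of holonomy algebras. By the Ambrose--Singer theorem it is the smallest parallel subbundle containing all $\Omega(Y,Z)$. If $M_0$ is simply connected, the twistor spinors correspond to the joint kernel of $\fr h_p$ in $\Sb_p$.

\bigskip\noindent
1.4 {\bf Kernels of multivectors.} By {\em isotropic} we mean totally isotropic. For a vector space $F$ and a subset $\fr b\subset\wedge F$ put
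\[ \kappa(\fr b)=2^{-\dim F}\dim\{\psi\in\wedge F\mid \fr b\wedge\psi=0\}. \]
This number does not change when $F$ is enlarged, and $\kappa(F)=2^{-\dim F}$.

Let $\Sigma$ be a Clifford module of dimension $N$ over a pseudo Euclidean space $V$, and let $F\subset V$ be isotropic. Then $\Sigma\cong\wedge F\otimes\Sigma'$, with $F$ acting by exterior multiplication. So the joint kernel of $\fr b\subset\wedge F$ in $\Sigma$ has dimension $\kappa(\fr b)N$. Estimates like ii) below occur in \cite{A-C} and \cite{L1}.

\begin{lemma}\label{kernels}
\begin{enumerate}
\item[i)] The vectors annihilating a non-zero element of $\Sigma$ form an isotropic subspace. A non-zero vector has a kernel of dimension at most $N/2$.
\item[ii)] If $0\neq\beta\in\wedge^2V$, then $\dim\ker\sigma(\beta)\le3N/4$. If the image of $\beta$ is not isotropic, then $\dim\ker\sigma(\beta)\le N/2$.
\item[iii)] If a subspace $0\ne\fr b\subset\wedge^2F$ is not a line spanned by a decomposable bivector, then $\kappa(\fr b)\le5/8$.
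\item[iv)] If $\omega=f_1\wedge f_2\neq0$ and $\tau\in\wedge^3F$ does not lie in $\omega\wedge F$, then $\kappa(\{\omega,\tau\})\le11/16$.
\item[v)] If $\fr b\subset\wedge^2F$ and $\dim\fr b=\dim F$, then $\kappa(\fr b)=1/2$ for $\dim F=3$ and $\kappa(\fr b)=7/16$ for $\dim F=4$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:} i) This follows from the Clifford relation and from $\kappa(\R v)=1/2$.

ii) Choose a non-null $v$ with $\beta v\ne0$, and with $\beta v$ non-null if the image is not isotropic. If $\psi$ and $v\cdot\psi$ both lie in $\ker\sigma(\beta)$, then $(\beta v)\cdot\psi=0$. Hence $2\dim\ker\sigma(\beta)-N\le\dim\ker(\beta v)$, and we apply i).

iii) We omit wedge signs. Kernels can only grow in a limit. A non-decomposable bivector degenerates under $GL(F)$ to $f_1f_2+f_3f_4$, with independent $f_i$. The kernel of the latter in $\wedge\R^4$ has dimension $5+4+1=10$. If all elements of $\fr b$ are decomposable, then $\fr b$ contains a pair $f_1f_2$, $f_1f_3$. Its joint kernel in $\wedge\R^3$ has dimension $5$.

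iv) Complete $f_1,f_2$ to a basis and delete from $\tau$ the monomials divisible by $\omega$. Generic diagonal matrices preserve $\R\omega$ and degenerate $\R\tau$ to the line of a remaining monomial. Up to renumbering this is $f_1f_3f_4$ or $f_3f_4f_5$. Counting monomials gives $\kappa=11/16$ and $\kappa=21/32$, respectively.

v) For $\dim F=3$ the joint kernel is $\wedge^2F+\wedge^3F$. For $\dim F=4$ it contains no vector $f\neq0$, since $\dim f\wedge F=3$. Its dimensions in degrees $2,3,4$ are $2,4,1$. $\Box$

\section{The super Lie algebra of Killing vector fields}

2.1 {\bf All Killing vector fields.} The main theorem of \cite{ACDS} decides which of the fields $X_s$ are Killing. The next theorem determines all Killing vector fields, and it needs neither of the hypotheses mentioned in 1.2.

\begin{thm}\label{all}
The Killing vector fields on $M$ are exactly the fields
\[ \hat{\mathcal L}_\xi+X_s, \]
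where $\xi$ is a Killing vector field on $M_0$ and $s$ is a twistor spinor. The conformal vector fields on $M$ are given by the same formula with $\xi$ conformal. In both cases
\[ [\hat{\mathcal L}_\xi,\hat{\mathcal L}_\eta]=\hat{\mathcal L}_{[\xi,\eta]},\qquad [\hat{\mathcal L}_\xi,X_s]=X_{\mathcal L_\xi s},\qquad [X_s,X_t]=0. \]
\end{thm}

\noindent
{\bf Remark:} The even fields $\hat{\mathcal L}_\xi$ appear in \cite{Kl} as symmetries of a supermetric. By the theorem, this $G$-structure never produces the bracket given by the Dirac current. For constructions with that bracket see \cite{Kl} and \cite{Sa}. On twistor spinors it violates the Jacobi identity in general \cite{H}.

\medskip\noindent
{\bf Proof:} Let $X$ be a homogeneous solution of (\ref{K1}) and (\ref{K2}), and let $\varphi$ be a function on $M_0$. Applying (\ref{K2}) to $\varphi$ gives $X_{s_\alpha}(X\varphi)=0$ for all $\alpha$. So $X\varphi$ is a function on $M_0$, and $X$ restricts to a vector field $\xi$ on $M_0$. If $X$ is odd, then $\xi=0$.

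Applying (\ref{K1}) to $\varphi$ gives $[\xi,e_i]=\sum_j A^j_ie_j$. Hence the entries of $A$ are functions on $M_0$, and $A=\varpi(\xi)-\nabla\xi$, where $\varpi$ is the connection form. Thus $A$ takes values in $\fr{so}(k,l)$, respectively $\fr{co}(k,l)$, iff $\xi$ is Killing, respectively conformal. Moreover $\mathcal L_\xi s_\alpha=\sigma(A)s_\alpha$, so $\hat{\mathcal L}_\xi$ satisfies (\ref{K2}) with the same $A$.

The field $X'=X-\hat{\mathcal L}_\xi$ therefore annihilates the functions on $M_0$ and supercommutes with all $X_{s_\alpha}$. It follows that the $X'\theta^\alpha$ are functions on $M_0$. This means $X'=X_s$ for a spinor field $s$. By parity, $X=\hat{\mathcal L}_\xi$ or $X=X_s$.

For $X=X_s$ equation (\ref{K2}) holds with $A=0$, and (\ref{K1}) reads $-X_{\nabla_{e_i}s}=\sum_\alpha X_{e_i\cdot s_\alpha}t^\alpha$. Its part of degree zero in $\theta$ is the twistor equation. Conversely, a twistor spinor gives a solution with $\sum t^\alpha s_\alpha=-\tilde s$. This step is the computation of \cite{ACDS}.

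It remains to check (\ref{K1}) for $\hat{\mathcal L}_\xi$, where $L_\xi g_0=2ag_0$. The Lie derivative of the Levi-Civita connection is
\[ R(\xi,Y)+\nabla_Y(\nabla\xi)=da(Y)\,\mathrm{id}+\grad a\wedge Y. \]
Applying $\sigma$ we obtain
\[ [\mathcal L_\xi,\nabla_Y]=\nabla_{[\xi,Y]}-\tfrac12\,Y\cdot\grad a\cdot\;. \]
By (\ref{brackets}) this gives
\[ [\hat{\mathcal L}_\xi,\hat\nabla_{e_i}]=\hat\nabla_{[\xi,e_i]}+\tfrac12\sum_\alpha\theta^\alpha X_{e_i\cdot\grad a\cdot s_\alpha}, \]
which has the form (\ref{K1}).

Infinitesimal automorphisms are closed under the bracket, and an even one is determined by $\xi$. This proves the first bracket relation. The other two are contained in (\ref{brackets}). $\Box$

\medskip
From now on $m\ge3$, and $q$ denotes the dimension of the space of odd Killing vector fields. By Theorem \ref{all} and T1), $q$ is the number of independent twistor spinors, and $q\le2n$. Equality holds if $M_0$ is simply connected and conformally flat.

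\bigskip\noindent
2.2 {\bf Model metrics.} On simply connected open subsets of $\R^m$ we consider the metrics
\begin{equation}\label{model}
g_0=2\sum_{i=1}^rdx_i\,dy_i+\sum_{i,j=1}^rh_{ij}(x_1,\dots,x_r)\,dx_i\,dx_j+\sum_{a=1}^{m-2r}\varepsilon_a\,dz_a^2,
\end{equation}
where $\varepsilon_a=\pm1$. Such metrics exist in signature $(k,l)$ iff $r\le\nu$.

\begin{prop}\label{modelProp}
The metric (\ref{model}) is Ricci flat. The tractors $I_0=e_-$ and $I_i=x_ie_-+\partial_{y_i}$ are parallel and span an isotropic space $F$. The algebra $\fr h\subset\wedge^2F$ is the span of all curvature operators $R(Y,Z)$, written in terms of $\partial_{y_i}=I_i-x_iI_0$. We have $q=2n\,\kappa(\fr h)$. If $r=2$ and $g_0$ is not flat, then $q=n$.
\end{prop}

\noindent
{\bf Proof:} Let $E$ be the span of the $\partial_{y_i}$. The Christoffel symbols show that the frame $(\partial_{y_i},\partial_{z_a})$ of $E^\perp$ is parallel. Hence $R\in\wedge^2E\otimes\wedge^2E$, so $Ric=0$ and $\Omega=R$. By (\ref{tractor}) the $I_i$ are parallel. The description of $\fr h$ and the formula for $q$ now follow from 1.3 and 1.4.

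If $r=2$ and $R\neq0$, then $\fr h$ contains $(I_1-x_1I_0)\wedge(I_2-x_2I_0)$ for an open set of values $(x_1,x_2)$. So $\fr h=\wedge^2F$, and Lemma \ref{kernels} v) applies. $\Box$

\medskip
For $r=2$ and $h=x_2^2\,dx_1^2$ one recovers the submaximally symmetric conformal structure of \cite{K-T}.

Further examples are pp-waves $g_0=2\,dx\,dy+H\,dx^2+g'$. Here $g'$ has constant coefficients in the remaining coordinates, and $H$ depends only on these. Use the frame formed by $\partial_x-\frac12H\partial_y$, $\partial_y$ and the remaining coordinate fields $Z$. The connection form is then $\frac12dx\otimes(\grad H\wedge\partial_y)$. The curvature is determined by
\begin{equation}\label{pp}
R(Z,\partial_x)=\tfrac12(\partial_Z\grad H)\wedge\partial_y,\qquad Ric=-\tfrac12\Delta H\,dx^2.
\end{equation}
The constant spinors annihilated by $\partial_y$ are parallel, so $q\ge n/2$.

\medskip\noindent
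{\bf Example 1:} Let $g'=\pm\sum dz_a^2$ and $H=z_1^3$. This Lorentzian metric has $W\ne0$ if $m\ge4$ and $C\neq0$ if $m=3$. It has $q\ge n/2$.

\medskip\noindent
{\bf Example 2:} Take the product of a simply connected definite four-manifold with holonomy $SU(2)$ and a flat space of the same sign. It is Ricci flat and not flat, so $W\ne0$. The parallel spinors fill one eigenspace of the volume element $e_1e_2e_3e_4$ of the first factor. Hence $q\ge n/2$.

\medskip\noindent
{\bf Example 3:} In (\ref{model}) take $r=3$ and $h=(x_3^2/x_2)\,dx_1^2$ on $x_2>0$. The Hessian of $x_3^2/x_2$ is $2x_2^{-3}(x_2dx_3-x_3dx_2)^2$. By (\ref{pp}) the curvature operators at a point span the line of
\[ \partial_{y_1}\wedge(x_2\partial_{y_3}-x_3\partial_{y_2})=(I_1-x_1I_0)\wedge(x_2I_3-x_3I_2). \]
Thus $\fr h=\langle I_0,I_1\rangle\wedge\langle I_2,I_3\rangle$ has dimension four, and $q=7n/8$ by Lemma \ref{kernels} v).

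\bigskip\noindent
2.3 {\bf The optimal bound.}

\begin{thm}\label{gap}
If $(M_0,g_0)$ is not conformally flat, then
\[ q\le\begin{cases} n&\text{if }\nu\ge2,\\ n/2&\text{if }\nu=1,\text{ or if }\nu=0\text{ and }m\ge4,\\ 0&\text{if }\nu=0\text{ and }m=3.\end{cases} \]
The bound is attained in every signature and for every module $V_1$.
\end{thm}

\noindent
{\bf Remark:} The closest earlier result is Lischewski's bound $q\le3n/2$ in arbitrary signature \cite[Prop.\ 30]{L1}, which is a conformal analogue of the results of \cite{A-C} on parallel spinors. The paper \cite{L1} also studies Ricci flat metrics with many twistor spinors. For $\nu\le1$ there is an extensive structure theory \cite{BFGK}, \cite{B-L}, and Lorentzian examples with $q=n/2$ are given in \cite{Ba}. The main new case is therefore $\nu\ge2$. The corresponding problems for conformal vector fields and for Einstein scales are solved in \cite{K-T} and \cite{G-S}.

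\begin{cor}\label{KScor}
Let $q_\pm$ be the dimensions of the spaces of Killing spinors with Killing numbers $\pm\lambda\neq0$. If $q_++q_->n$, then $g_0$ has constant curvature $4\lambda^2$.
\end{cor}

For comparison, \cite{A-C} obtains local homogeneity from $q_++q_->3n/2$ in most indefinite signatures.

To prepare the proofs, let $K^1_p\subset S_p$ be the space of values $s(p)$ of twistor spinors. Let $K^0_p\subset S_p$ be the space of values $\tilde s(p)$ of those with $s(p)=0$. By T1),
\begin{equation}\label{sum}
q=\dim K^0_p+\dim K^1_p.
\end{equation}
Let $\fr a_p\subset\fr{so}(\T_p)$ be the annihilator of the values of all parallel sections of $\Sb$. Then $\fr a$ is a parallel bundle of Lie algebras containing $\fr h$. For $\beta\in\fr a_p$ we have $\beta e_+\in T_pM_0+\R e_+$. We denote by $D_p\subset T_pM_0$ the space of the first components of these vectors. If $\beta e_+=0$, we write $\beta=\bar\beta+e_+\wedge c$ with $\bar\beta\in\wedge^2T_pM_0$ and $c\in T_pM_0$.

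\begin{lemma}\label{annih}
\begin{enumerate}
\item[i)] $D_p\cdot K^0_p=0$. So if $K_p^0\neq0$, then $D_p$ is isotropic and $\dim K^0_p\le2^{-\dim D_p}\,n$.
\item[ii)] If $\bar\beta+e_+\wedge c\in\fr a_p$, then $\sigma(\bar\beta)K^1_p=0$. If moreover $\bar\beta=0$, then $c\cdot K^1_p=0$.
\item[iii)] If $\beta$ is a local section of $\fr a$ with $\beta e_+=0$, then the image of $\bar\beta$ lies in $D$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:} i) For $u\in K_p^0$, both $\sigma(\beta)$ and $e_+$ annihilate $(0,u)$. So does their commutator $\beta e_+$. The rest follows from 1.4.

ii) The element acts by $(s,u)\mapsto(\sigma(\bar\beta)s,\ \sigma(\bar\beta)u-\frac12c\cdot s)$.

iii) The derivative $\nt_Z\beta$ is a section of $\fr a$, and $(\nt_Z\beta)e_+=-\beta Z\equiv-\bar\beta Z$ modulo $e_+$. $\Box$

\medskip\noindent
{\bf Proof (of Theorem \ref{gap}):} First we find a local section $\beta$ of $\fr a$ with $\beta e_+=0$ and $\bar\beta(p)\ne0$ at some point $p$. For $m\ge4$ take $\beta=\Omega(Y,Z)$ with $W(Y,Z)_p\neq0$. For $m=3$ some curvature operator is $e_+\wedge c$ with $c(p)\ne0$. Choose a local vector field $Z\perp c$ with $Z\wedge c\neq0$, and take
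\[ \beta=\nt_Z(e_+\wedge c)=Z\wedge c+e_+\wedge\nabla_Zc. \]

By Lemma \ref{annih} iii) we have $\dim D_p\ge2$. Lemmas \ref{annih} and \ref{kernels} now give
\begin{equation}\label{quarters}
\dim K^0_p\le n/4,\qquad\dim K^1_p\le3n/4,
\end{equation}
and so $q\le n$. If $\nu\le1$, neither $D_p$ nor the image of $\bar\beta$ can be isotropic. Then $K^0_p=0$ and $\dim K^1_p\le n/2$. If $\nu=0$ and $m=3$, then $c\cdot K^1_p=0$ forces $K_p^1=0$ as well.

The bounds are attained by Proposition \ref{modelProp} with $r=2$ and by Examples 1 and 2. $\Box$

\medskip\noindent
{\bf Proof (of Corollary \ref{KScor}):} We have $q>n$, so $g_0$ is conformally flat. By (\ref{spintractor}), the vector $P(Z)-2\lambda^2Z$ annihilates all the Killing spinors in question. Those of one sign span a space of dimension greater than $n/2$ at every point. Lemma \ref{kernels} i) gives $P=2\lambda^2g_0$. $\Box$

\bigskip\noindent
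2.4 {\bf Metrics with many odd Killing vector fields.} We now describe the case of equality for $\nu\ge2$, together with the whole range $q>3n/4$.

\begin{thm}\label{class}
Let $M_0$ be simply connected and $q>3n/4$. Then one of the following holds.
\begin{enumerate}
\item[i)] $q=2n$, and $g_0$ is conformally flat.
\item[ii)] $q=n$ and $\nu\ge2$. Near every point of a dense open set, $g_0$ is conformal to a metric (\ref{model}) with $r=2$.
\item[iii)] $q=7n/8$, $\nu\ge3$ and $\dim\fr h=4$. Near every point of a dense open set, $g_0$ is conformal to a metric (\ref{model}) with $r=3$.
\end{enumerate}
Each case occurs in every signature which it allows.
\end{thm}

Passing to the universal cover, one obtains these local forms for every $M_0$ with $q>3n/4$. The link between parallel isotropic subbundles of $\T$ and metrics with parallel isotropic distributions is known, see \cite{L2}. Our task is to produce such a subbundle from the value of $q$ and to bound its rank.

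In the next two propositions $g_0$ is not conformally flat and $q>3n/4$. By Theorem \ref{gap} we have $\nu\ge2$, so $m\ge4$. Let $U_0\neq\emptyset$ be the open set where $W\ne0$. At every $p\in U_0$ the estimates (\ref{quarters}) hold. With (\ref{sum}) and Lemma \ref{annih} i) they give
\begin{equation}\label{generic}
K^0_p\ne0,\qquad D_p\text{ is isotropic},\qquad\dim K^1_p>n/2.
\end{equation}

\begin{prop}\label{square}
Every $\beta\in\fr a$ satisfies $\beta^2=0$ as an endomorphism of $\T$.
\end{prop}

\noindent
{\bf Proof:} The trace-free parts of the endomorphisms $\beta^2$ span a parallel bundle $\mathcal Q$ of symmetric endomorphisms. On $U_0$ we have $\langle\beta e_+,\beta e_+\rangle=0$ by (\ref{generic}). So $\langle Qe_+,e_+\rangle=0$ for every section $Q$ of $\mathcal Q$ over $U_0$.

We differentiate repeatedly, using (\ref{tractor}) and the fact that $\nt_ZQ$ is again a section of $\mathcal Q$. The first derivative gives $\langle Qe_+,Z\rangle=0$, hence $Qe_+=fe_+$ for a function $f$. The next gives $\langle QY,Z\rangle=fg_0(Y,Z)$. Therefore $0=\operatorname{tr}Q=(m+2)f$, and $Qe_+=0$. Two more derivatives give $QZ=0$ and $Qe_-=0$. Thus $\mathcal Q=0$ on $U_0$, and hence everywhere. So $\beta^2=c\,\mathrm{id}$ for some $c\in\R$.

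Suppose $c\ne0$. The complexification of $\T_p$ then splits into two isotropic eigenspaces of dimension $j=(m+2)/2\ge3$. On the complexified module $\wedge\mathbb C^j\otimes\Sigma'$, the operator $\sigma(\beta)$ acts in degree $i$ by a fixed non-zero multiple of $i-j/2$. Its kernel is zero if $j$ is odd. If $j$ is even, the kernel has dimension $\binom j{j/2}2^{-j}\cdot2n\le3n/4$. Both contradict $q>3n/4$. $\Box$

\medskip
Let $F\subset\T$ be the parallel subbundle spanned by the images of the elements of $\fr h$. We write $i_\alpha$ for contraction with a covector $\alpha$.

\begin{prop}\label{hol}
The bundle $F$ is isotropic and flat, and $\fr h\subset\wedge^2F$. If $M_0$ is simply connected, we regard $F$ and $\fr h$ as fixed vector spaces, and the following holds.
\begin{enumerate}
\item[i)] The covector $\alpha(p)=\langle e_+,\cdot\rangle|_F$ is non-zero on a dense open set.
\item[ii)] There is a non-empty open set $O\subset F^*$ such that, for $\alpha\in O$, the kernel of $i_\alpha$ on $\fr h$ is a line spanned by a decomposable bivector. These lines span $\fr h$.
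\end{enumerate}
\end{prop}

\noindent
{\bf Proof:} Let $U$ be the dense open subset of $U_0$ on which $\dim D$ is locally constant. Over $U$ the spaces $\fr b_p=\{\beta\in\fr a_p\mid\beta e_+\in\R e_+\}$ form a smooth bundle. By Proposition \ref{square} its elements satisfy $\beta e_+=0$.

By Lemma \ref{annih} iii), the map $\beta\mapsto\bar\beta$ sends $\fr b_p$ into $\wedge^2D_p$. It is injective by Lemma \ref{annih} ii), Lemma \ref{kernels} i) and (\ref{generic}). Its image contains the operators $W(Y,Z)$, so it is not zero. Suppose that the image is not a line spanned by a decomposable bivector. Then $\dim D_p\ge3$, and Lemmas \ref{annih} and \ref{kernels} iii) give $q\le n/8+5n/8$, a contradiction.

Hence $\fr b_p=\R\omega$ with $\bar\omega$ decomposable, and the curvature operators at $p$ span this line. By T2), $\Omega$ vanishes outside the closure of $U_0$. So $\fr h$ is the smallest parallel subbundle containing the lines $\fr b_p$ for $p$ in any dense subset of $U$.

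Let $\beta\in\fr a_p$. Since $D_p$ is isotropic, $\bar\omega D_p=0$, and so $[\omega,\beta]e_+=\omega\beta e_+\in\R e_+$. Thus $[\omega,\beta]\in\R\omega$. As $\beta$ is nilpotent, $[\omega,\beta]=0$. Polarizing Proposition \ref{square} gives $\omega\beta+\beta\omega=0$. Hence $\omega\beta=0$.

The condition $\gamma\fr a=0$ defines a parallel subbundle, so it holds for all $\gamma\in\fr h$. In particular all products of two elements of $\fr h$ vanish. Therefore $F$ is isotropic, $\fr h\subset\wedge^2F$, and $\Omega F=0$.

i) If $F\perp e_+$ on an open set, differentiation gives $F\perp TM_0$ there. Then $F\subset\R e_+$, contradicting $\dim F\ge2$.

ii) Let $p\in U$ and $\alpha(p)\ne0$. Since $F$ is isotropic, $e_+\notin F$. We have $d\alpha(Z)=\langle Z,\cdot\rangle|_F$. The joint kernel of these covectors and $\alpha(p)$ is $F\cap\R e_+=0$, so together they span $F^*$. Hence the non-zero multiples of $\alpha(p)$, for all such $p$, form an open set $O$.

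For $\beta\in\fr h$ we have $\beta e_+=i_{\alpha(p)}\beta$. So the kernel of $i_{\alpha(p)}$ on $\fr h$ is $\R\omega$, and these lines span $\fr h$ by the above. Finally, $\omega\in\wedge^2(F\cap e_+^\perp)$. The projection $F\cap e_+^\perp\to T_pM_0$ is injective and maps $\omega$ to $\bar\omega$. Thus $\omega$ is decomposable. $\Box$

\begin{lemma}\label{key}
Let $F$ be a vector space and $\fr h\subset\wedge^2F$ a subspace with property ii) of Proposition \ref{hol}. If $\kappa(\fr h)>3/8$, then $\fr h\subset\wedge^2F'$ for a subspace $F'$ with $\dim F'=\dim\fr h\in\{3,4\}$.
\end{lemma}

\noindent
{\bf Proof:} It suffices to find $F'$ of dimension 3 or 4 such that $\fr h'=\fr h\cap\wedge^2F'$ has dimension at least $\dim F'$. Indeed, $\dim i_\alpha\fr h'<\dim F'$ for every $\alpha$. So for $\alpha\in O$ the kernel line lies in $\fr h'$. Hence $\fr h=\fr h'$, and $\dim\fr h=1+\dim i_\alpha\fr h\le\dim F'$.

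Fix $0\neq\alpha\in O$, with kernel line spanned by $\omega=f_1\wedge f_2$. Put $F_0=\ker\alpha$, $E=\langle f_1,f_2\rangle\subset F_0$ and $D=i_\alpha\fr h\subset F_0$. Choose $f_0$ with $\alpha(f_0)=1$. Then
\[ \fr h=\R\omega\oplus\{A_v\mid v\in D\},\qquad A_v=f_0\wedge v+B(v), \]
for a linear map $B:D\to\wedge^2F_0$. We are free to change $B$ by multiples of $\omega$. Replacing $f_0$ by $f_0+b$, with $b\in F_0$, replaces $B(v)$ by $B(v)+v\wedge b$.

Let $\lambda$ be a small covector with $\lambda(f_0)=0$. The kernel of $i_{\alpha+\lambda}$ on $\fr h$ is spanned by $\omega+A_{v(\lambda)}$, where $v(\lambda)\in D$ is smooth and $v(0)=0$. The $F_0$-component of the kernel equation is $v=-i_\lambda\omega-i_\lambda B(v)$. So the first three Taylor terms of $v(\lambda)$ are
\[ v_1=-i_\lambda\omega,\qquad v_2=-i_\lambda B(v_1),\qquad v_3=-i_\lambda B(v_2), \]
and all of them take values in $D$. Since $v_1$ ranges over $E$, we get $E\subset D$. The linear term of $(\omega+A_{v(\lambda)})\wedge(\omega+A_{v(\lambda)})=0$ gives
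\begin{equation}\label{tangent}
\omega\wedge B(v)=0\qquad\text{for }v\in E.
\end{equation}

{\em Case $\dim D\le3$.} Choose a basis $(w_\mu)$ of a complement of $E$ in $F_0$ such that $D=E$ or $D=E+\R w_1$. By (\ref{tangent}) we may assume that
\[ B(v)=\sum_\mu b_\mu(v)\wedge w_\mu\quad\text{for }v\in E,\qquad b_\mu\in\mathrm{End}\,E. \]
After changing $f_0$, all $b_\mu$ are trace-free. Modulo $E$ we have $v_2\equiv\sum_\mu Q_\mu(\lambda)w_\mu$, where $Q_\mu(\lambda)=\lambda(b_\mu i_\lambda\omega)$. If $Q_\mu$ vanishes identically, then every non-zero vector of $E$ is an eigenvector of $b_\mu$, so $b_\mu=0$. Since $v_2\in D$, it follows that $b_\mu=0$ whenever $w_\mu\notin D$. Thus $B(E)\subset\wedge^2D$.

If all $b_\mu$ vanish, take $F'=\R f_0+E$. Otherwise $D=E+\R w_1$ and $Q_1\ne0$. Modulo $D$ we then have $0\equiv v_3\equiv-Q_1(\lambda)\,i_\lambda B(w_1)$. Hence $B(w_1)\in\wedge^2D$, and we take $F'=\R f_0+D$.

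{\em Case $\dim D\ge4$.} We claim that
\begin{equation}\label{star}
v\wedge B(v)\in\omega\wedge F_0\qquad\text{for all }v\in D.
\end{equation}
Suppose that $\tau=v\wedge B(v)$ violates this. Let $u+f_0\wedge s$, with $u,s\in\wedge F_0$, be annihilated by $\fr h$. Then $\omega\wedge s=0$, and $w\wedge u+B(w)\wedge s=0$ for all $w\in D$. Hence $s$ is annihilated by $\omega$ and $\tau$. If $s=0$, then $u$ is annihilated by $D$. Lemma \ref{kernels} iv) gives $2\kappa(\fr h)\le\frac{11}{16}+\frac1{16}=\frac34$, a contradiction. This proves (\ref{star}).

Fix $w\in D\setminus E$. If $\gamma\in\wedge^2F_0$ satisfies $w\wedge\gamma=\omega\wedge z$, then $w\wedge\omega\wedge z=0$. So $z\in E+\R w$, and $\gamma\in\R\omega+w\wedge F_0$. By (\ref{star}) this applies to $\gamma=B(w)$. After changing $f_0$ and $B$ we may therefore assume $B(w)=0$; the conditions (\ref{tangent}) and (\ref{star}) are not affected.

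Polarizing (\ref{star}) now gives $w\wedge B(v)\in\omega\wedge F_0$ for $v\in E$. So $B(v)\in\R\omega+w\wedge F_0$. Together with (\ref{tangent}) this yields $B(v)\in\wedge^2(E+\R w)$. Hence $\omega$, $A_{f_1}$, $A_{f_2}$ and $A_w$ lie in $\wedge^2F'$ for $F'=\langle f_0,f_1,f_2,w\rangle$. $\Box$

\medskip\noindent
{\bf Proof (of Theorem \ref{class}):} Assume that $g_0$ is not conformally flat. By Proposition \ref{hol} we have $q=2n\,\kappa(\fr h)$, so $\kappa(\fr h)>3/8$ and Lemma \ref{key} applies. By the definition of $F$ we get $F=F'$. Put $r=\dim F-1\in\{2,3\}$. Lemma \ref{kernels} v) gives $q=n$ for $r=2$ and $q=7n/8$ for $r=3$.

Now work near a point with $\alpha(p)\ne0$. Choose a parallel frame $I_0,\dots,I_r$ of $F$ with $\langle I_0,e_+\rangle\neq0$. By T3) we can rescale $g_0$ so that $\langle I_0,e_+\rangle=1$. By (\ref{tractor}), every parallel tractor has the form $fe_-+\grad f+ce_+$. Since $I_0$ is null, $I_0=e_-$, and so $P=0$. Since $I_i\perp I_0$, we get $I_i=x_ie_-+\grad x_i$ for functions $x_1,\dots,x_r$. The fields $\grad x_i$ are parallel and independent. They span the isotropic bundle $E=F\cap e_+^\perp$, so $r\le\nu$. The curvature $R=\Omega$ takes values in $\wedge^2E$, and therefore $E^\perp$ is flat.

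The last step is classical, cf.\ \cite{E}. Complete the $\grad x_i$ to a parallel frame of $E^\perp$ by orthonormal fields $\varepsilon_a\grad z_a$, where $\varepsilon_a=g_0(\grad z_a,\grad z_a)$ and $z_a(p)=0$. Choose a submanifold of $\{z=0\}$ through $p$ that is transversal to $E^\perp$; the $x_i$ are coordinates on it. Moving it by the commuting flows of our frame produces coordinates $(x,y,z)$ with $\partial_{y_i}=\grad x_i$ and $\partial_{z_a}=\varepsilon_a\grad z_a$. These fields are Killing, so $g_0(\partial_{x_i},\partial_{x_j})$ depends only on $x$. This is the form (\ref{model}).

The three cases are realized by flat space, by Proposition \ref{modelProp} and by Example 3. $\Box$

\medskip\noindent
{\bf Example 4:} The hypothesis $q>3n/4$ cannot be weakened to $q\ge3n/4$, even for the local normal form. On $\R^4$ take
\[ g_0=2\,dx_1dy_1+2\,dx_2dy_2+H\,dx_1^2,\qquad H=x_2^2\,y_2. \]
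Put $\xi_i=\partial_{y_i}$, $\eta_1=\partial_{x_1}-\frac12H\xi_1$ and $\eta_2=\partial_{x_2}$. This is a pp-wave, so it has $n/2$ parallel spinors.

Let $u$ be a constant spinor with $\eta_1\cdot u=\eta_2\cdot u=0$, and put $s=(y_1\xi_1+y_2\xi_2)\cdot u$. Such spinors occur for Patterson--Walker metrics in \cite{HSSTZ}. We find
\[ \nabla_{\xi_i}s=\xi_i\cdot u,\qquad\nabla_{\eta_2}s=0,\qquad\nabla_{\eta_1}s=\tfrac12(y_2\,\partial_{y_2}H-H)\,\xi_1\cdot u=0. \]
So $s$ is a twistor spinor with $\tilde s=u$, and $q\ge n/2+n/4$.

By (\ref{pp}) we have $P=-x_2\,dx_1^2$. Hence $\nt\xi_1=-dx_1\otimes e_-$ and $\nt e_-=-x_2\,dx_1\otimes\xi_1$. The operator $\beta=\Omega(\eta_2,\eta_1)$ thus satisfies $\beta\xi_1=0$ and $\beta e_-=-\xi_1$. It follows that $(\nt_{\eta_1}\beta)\xi_1=-\xi_1$. So the holonomy algebra of every open set contains an element which is not nilpotent. Proposition \ref{square} now gives $q=3n/4$. By Proposition \ref{modelProp}, the metric is nowhere conformal to a metric (\ref{model}).

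\medskip
We have not classified the metrics with $q\le3n/4$. In particular, for $\nu\le1$ we determine the optimal bound but not all metrics attaining it.

\end{document}
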